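# The window of a $(G,\mu)$-display is a limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bültel and Hedayatzadeh proved that $(G,\mu)$-windows over a frame $(A,\mathfrak a,\sigma)$ are equivalent to adjoint nilpotent $(G,\mu)$-displays over $A/\mathfrak a$. We give a short proof of their theorem in full generality by writing down the inverse functor. On objects and on morphisms, its value is the unique point in a nested sequence of cosets. The proof uses no deformation theory of displays and no descent for windows or displays.

## 1. Introduction

Let $p$ be any prime, $k_0$ a finite field of characteristic $p$, and $O=W(k_0)$. Let $G$ be a smooth affine group scheme over $\mathbb Z_p$ with Lie algebra $\mathfrak g$. Let $\mu$ be a cocharacter of $G_O$ whose weights on $\mathfrak g_O$ are all $\ge -1$.

Let $(A,\mathfrak a,\sigma)$ be a *frame*: $A$ is a $p$-torsion-free, $p$-adically complete and separated $O$-algebra, $\sigma$ is a Frobenius lift on $A$, and $\mathfrak a$ is a $p$-adically closed ideal with divided powers. Put $R=A/\mathfrak a$. Let $\delta:A\to W(A)$ be Cartier's homomorphism, whose $n$-th ghost component is $\sigma^n$.

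**Theorem** ([BH, Theorem 6.3]). *Base change along $A\xrightarrow{\delta}W(A)\to W(R)$ is an equivalence from the groupoid of $(G,\mu)$-windows over $(A,\mathfrak a,\sigma)$ to the groupoid of $(G,\mu)$-displays over $R$ whose reduction modulo $p$ is adjoint nilpotent.*

The group need not be reductive or connected, and $\mathfrak a$ need not be open or topologically nilpotent.

### Known proofs

The linear prototype is due to Zink [Z1]. The only proof I know in the above generality is that of [BH]. It composes three equivalences:
$$\text{windows over }A\ \to\ \text{windows over }W(A)\ \to\ \text{triples over }(A,\mathfrak a)\ \to\ \text{displays over }R .$$
Its main tool is the unique lifting lemma for displays ([Z2, Theorem 44], [BP, Theorem 3.5.4], [La, Proposition 7.1.5]), which is extended to non-nilpotent divided power ideals and then applied three times. The proof also uses an integral exponential map, an extension of the divided Frobenius to a non-representable sheaf of groups, and descent for both windows and triples.

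Later work on closely related statements uses the same lifting principle. Bartling [Ba] treats the frame $A_{\rm cris}(R)$ of a perfectoid ring. Gardner and Madapusi [GM] develop an animated version of the principle, and compare their stacks with displays on the adjoint nilpotent locus.

### What is new

The contribution of this paper is a direct proof, based on formulas for the inverse functor. Suppose that a display is given by an element of $G(W(R))$. Lift it arbitrarily to $G(W(A))$, and let $U_0,U_1,\ldots\in G(A)$ be the ghost components of the lift. Put
$$b_n=U_n\,\sigma^{n+1}(\mu(p)),\qquad B_n=b_0b_1\cdots b_{n-1}.$$
Then the Frobenius of the corresponding window is
$$b=\lim_{n\to\infty}B_{n+1}\,\sigma(B_n)^{-1}.$$
Likewise, if an isomorphism between the displays of two windows has a lift with ghost components $h_n$, then it comes from
$$g=\lim_{n\to\infty}B_n\,h_n\,B_n'^{-1}.$$

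The theorem follows from one observation: the conjugates by $B_n$ of the congruence subgroups of level $p^n$ decrease and shrink to $1$. The two intermediate categories are not needed, nor are any of the tools listed above. The same calculation handles non-trivial torsors, so the frame is never changed.

Section 3 contains an elementary estimate, Section 4 rewrites the definitions in ghost coordinates, and Sections 5 and 6 contain the argument itself. From [BH] we take definitions but no results.

Some ideas are borrowed. The grading in Section 3 is the one Lau uses to define display groups [La]. The torsor $E$ in Section 4 plays the role of Zink's normal decomposition. The limits are in the spirit of the classical tricks of Dwork and Tate. The recursion for $h_n$ at the end of Section 6 also occurs in [BH, §6].

## 2. Definitions and standard facts

Let $\mu_n$ be the $n$-th Frobenius twist of $\mu$, and put $t_n=\mu_n(p)\in G(O[1/p])$. Since $O$ is étale over $\mathbb Z_p$, the map $\sigma$ is compatible with the Frobenius of $O$, so $\sigma(t_n)=t_{n+1}$. Let $P_\mu\subset G_O$ be the subgroup of those $g$ for which $\lim_{z\to0}\mu(z)g\mu(z)^{-1}$ exists.

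The divided powers give $x^p\in p\mathfrak a$ for $x\in\mathfrak a$. In particular $\sigma(\mathfrak a)\subset pA$ and $\mathfrak a\subset\sqrt{pA}$.

Torsors are right fpqc torsors. For $G$-torsors over $A$, we write $c:T'\dashrightarrow T$ for an isomorphism over $A[1/p]$, and $\sigma(c)$ for its pullback by $\sigma$. We call $c$ *integral* if it is defined over $A$. Integrality and congruences can be checked after a faithfully flat extension of $A$.

We write $\psi(c)=p\operatorname{Ad}(c)$ for $p$ times the induced map of adjoint bundles. By the hypothesis on weights, $\psi(t_n)$ is integral. Modulo $p$ it is the projection onto the part of $\mu_n$-weight $-1$.

**Windows** [BH, §5]. A *prewindow* is a triple $(T,\bar E,b)$. Here $T$ is a $G$-torsor over $A$, $\bar E\subset T_R$ is a reduction to $P_\mu$, and $b:\sigma^*T\dashrightarrow T$ satisfies the following condition. Over some faithfully flat $A$-algebra there are sections $x$ of $\sigma^*T$ and $y$ of $T$ such that $b(x)=yt_1$, and such that $x \bmod p$ lies in the pullback of $\bar E$ along $\sigma:R\to A/pA$.

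A prewindow is a *window* if, for some $N\geq1$,
$$\psi(b)\,\psi(\sigma b)\cdots\psi(\sigma^{N-1}b)\equiv0\pmod p .$$
A morphism $(T',\bar E',b')\to(T,\bar E,b)$ is an isomorphism $g:T'\to T$ with $g(\bar E')=\bar E$ and $g=b\,\sigma(g)\,b'^{-1}$.

**Displays** [BH, §§3–4]. For $O$-algebras $S$ put $L^+G(S)=G(W(S))$. Write $w_n$ for the ghost maps, and let $H\subset L^+G$ be the preimage of $P_\mu$ under $w_0$. Let $\Phi:H\to L^+G$ be the homomorphism which on $p$-torsion-free algebras is given by
$$\Phi(\gamma)=t_1F(\gamma)t_1^{-1},\qquad\text{that is,}\qquad w_n(\Phi\gamma)=t_{n+1}\,w_{n+1}(\gamma)\,t_{n+1}^{-1}.\tag{1}$$
We prove its existence in Section 3.

A *display* is an $H$-torsor $Q$ together with an isomorphism $u:Q\times^{H,\Phi}L^+G\to Q\times^HL^+G$. Over an algebraically closed field $k$ of characteristic $p$, a trivialization of $Q$ turns $u$ into an element $U\in G(W(k))$. A display over $R$ is *adjoint nilpotent modulo $p$* if, at every geometric point of $\operatorname{Spec}R/pR$, the semilinear operator
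$$\operatorname{Ad}(w_0U)\circ\psi(t_1)\circ(\mathrm{Frob}\otimes1)\quad\text{on }k\otimes_{\mathbb Z_p}\mathfrak g\tag{2}$$
is nilpotent.

**Standard facts.** Besides basic properties of torsors, we use the following four results. None of them concerns displays or windows.

1. *Attractors.* $P_\mu$ is a smooth closed subgroup, and its Lie algebra is the part of $\mathfrak g_O$ of weights $\ge0$ [CGP, Proposition 2.1.8].

2. *Hensel's lemma.* Let $S$ be $p$-adically complete and $I\subset\sqrt{pS}$ an ideal, so that $(S,I)$ is a henselian pair. Then points of smooth affine $S$-schemes, and torsors under smooth affine $S$-groups, lift from $S/I$ to $S$ [BČ, Proposition 2.1.4, applied to the scheme or to the classifying stack].

3. *Greenberg transforms.* If $Z$ is smooth and affine over $W(S)$, then the functors $L_n^+Z:S'\mapsto Z(W_n(S'))$ are smooth affine $S$-schemes with smooth transition maps [BP, Proposition 2.2.1 and its proof]. Hence $L^+Z=\varprojlim L_n^+Z$ is flat over $S$, and $H$ is flat over $O$.

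4. *Dwork's lemma.* The ghost map identifies $W(A)$ with the ring of sequences $(x_n)_{n\ge0}$ in $A$ such that $x_n\equiv\sigma(x_{n-1})\bmod p^n$ for all $n\ge1$ [Bo, Ch. IX, §1].

In Fact 3, if $Z$ is surjective over $W(S)$, then $L^+Z$ is faithfully flat over $S$. Indeed, for an algebraically closed field $k$ over $S$, the ring $W_n(k)$ is a finite product of artinian local rings with residue field $k$, so $Z(W_n(k))\ne\emptyset$ for all $n$.

## 3. Conjugation by $\mu(p)$

Let $S$ be a $p$-torsion-free $O$-algebra. For an ideal $\mathfrak b\subset S$ put $G(\mathfrak b)=\ker(G(S)\to G(S/\mathfrak b))$. Let $C$ be the coordinate ring of $G_O$ and $\mathfrak m$ its augmentation ideal. For $m\ge1$, an element $g\in G(p^mS)$ has a *leading term*
$$\lambda_m(g)\in \operatorname{Hom}_O(\mathfrak m/\mathfrak m^2,S/pS)=\mathfrak g\otimes S/pS,\qquad f\mapsto p^{-m}f(g).$$
It vanishes if and only if $g\in G(p^{m+1}S)$.

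**Lemma 1.** *Let $t=\mu(p)$, and let $c=Ut$ with $U\in G(S)$.*

(a) *If $g\in G(S)$ lies in $P_\mu$ modulo $p$, then $tgt^{-1}\in G(S)$.*

(b) *For every ideal $\mathfrak b$ we have $c\,G(p\mathfrak b)\,c^{-1}\subset G(\mathfrak b)$.*

(c) *For $m\ge1$ and $g\in G(p^{m+1}S)$ we have $\lambda_m(cgc^{-1})=\psi(c)\,\lambda_{m+1}(g)$.*

*The same holds for every twist $\mu_n$.*

*Proof.* Grade $C=\bigoplus C_d$ by declaring $f\in C_d$ when $f(\mu(z)g\mu(z)^{-1})=z^{-d}f(g)$. Thus
$$f(tgt^{-1})=p^{-d}f(g)\qquad(f\in C_d).\tag{3}$$
The ideal $J$ of $P_\mu$ is generated by the $C_d$ with $d>0$, so $C/J$ lives in degrees $\le0$. Left translation identifies the conormal module $J/J^2$, as a graded module, with $(C/J)\otimes_O(\mathfrak g_O/\operatorname{Lie}P_\mu)^\vee$. The second factor has degree $1$ by the hypothesis on weights. So $J^i/J^{i+1}$ lives in degrees $\le i$, and $C/J^d$ lives in degrees $<d$. Therefore
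$$C_d\subset J^d\subset\mathfrak m^d\qquad(d\ge1).\tag{4}$$

In (a), the point $g$ maps $J$ into $pS$, so (3) and (4) give the claim.

In (b) and (c) we may take $U=1$, since conjugation by $U$ preserves congruence subgroups and acts on leading terms by $\operatorname{Ad}(U)$. Let $f\in\mathfrak m\cap C_d$. For $g\in G(p\mathfrak b)$ we have $f(g)\in p^{\max(d,1)}\mathfrak b$ by (4), so (3) gives (b).

The $f$ with $d\le1$ span $\mathfrak m/\mathfrak m^2$. For these, (3) reads $\lambda_m(tgt^{-1})(f)=p^{1-d}\lambda_{m+1}(g)(f)$, which is (c). ∎

**Existence of $\Phi$.** Let $S$ be the coordinate ring of $H$ and $\gamma\in G(W(S))$ the universal point. The ring $W(S)$ is $p$-torsion-free, because $S$ is. Since $FV=p$, the point $F(\gamma)$ lies in $P_{\mu_1}$ modulo $pW(S)$. So $t_1F(\gamma)t_1^{-1}\in G(W(S))$ by Lemma 1(a). This point defines $\Phi$. By flatness of $H$, it is a homomorphism and is determined by (1).

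## 4. The definitions in ghost coordinates

### Witt vector points

In the coordinates of Dwork's lemma, $F$ is the shift, $\delta(a)=(\sigma^na)_n$, and
$$\ker\big(W(A)\to W(R)\big)=\prod_{n\ge0}p^n\mathfrak a .$$
Indeed, if the Witt components $a_0,\dots,a_{n-1}$ lie in $\mathfrak a$, then $w_n=\sum_ip^ia_i^{p^{n-i}}\equiv p^na_n \bmod p^n\mathfrak a$.

The $p$-th power of any element of this kernel is divisible by $p$ in the kernel. Also $W(A)$ is $p$-adically complete, being additively isomorphic to $A^{\mathbb N}$ by Dwork's lemma. So Hensel's lemma applies to $W(A)\to W(R)$.

For every $A$-algebra $S$, we regard $W(S)$ as an $A$-algebra through $\delta$. The preceding remarks give the following for any smooth affine $A$-scheme $Z$.

> **(W)** A point of $Z(W(A))$ is a sequence of points $z_n\in(\sigma^{n*}Z)(A)$ with $z_n\equiv\sigma(z_{n-1})\bmod p^n$. The map $Z(W(A))\to Z(W(R))$ is surjective. Two sequences have the same image if and only if their $n$-th terms are congruent modulo $p^n\mathfrak a$ for every $n$.

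### Presentations

To a $P_\mu$-torsor $E$ over $A$ we attach the $G$-torsors
$$T=E\times^{P_\mu}G,\qquad T_n=\sigma^{n*}T,\qquad T^\sharp=\sigma^*E\times^{P_{\mu_1}}G .$$
The last one is formed along the homomorphism $q\mapsto t_1qt_1^{-1}$, which is defined over $O$ by (3). The rule $e\mapsto[e,t_1]$, for sections $e$ of $\sigma^*E$, defines $\pi:T_1\dashrightarrow T^\sharp$. Put
$$X=\underline{\operatorname{Isom}}(T^\sharp,T),\qquad K_n(\mathfrak b)=\{k\in\operatorname{Aut}(T_n):k\equiv1\bmod\mathfrak b\}.$$
Objects attached to a second torsor $E'$ carry a prime. We put $Y=\underline{\operatorname{Isom}}(T',T)$, and call $g\in Y(A)$ *filtered* if $g(E'_R)=E_R$.

When $E$ and $E'$ are trivial, we simply have $X=Y=G_A$, $\pi=t_1$ and $K_n(\mathfrak b)=G(\mathfrak b)$.

**Lemma 2.** *Up to isomorphism, the prewindows are exactly the triples $\mathcal W(E,U)=(T,E_R,U\pi)$ with $U\in X(A)$.*

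*Proof.* These triples are prewindows: take for $x$ a local section $e$ of $\sigma^*E$, and take $y=U[e,1]$.

Conversely, let $(T,\bar E,b)$ be a prewindow. By Hensel's lemma, $\bar E$ lifts to a torsor $E$ over $A$, and the isomorphism $\bar E\times^{P_\mu}G\cong T_R$ lifts as well. Take $x,y$ as in the definition, over a cover on which $\sigma^*E$ also has a section $e$. Then $e=xg$, where $g$ lies in $P_{\mu_1}$ modulo $p$. By Lemma 1(a), $b\pi^{-1}[e,1]=y\,t_1gt_1^{-1}$ is integral. Hence $U=b\pi^{-1}$ is integral. ∎

**Lemma 3.** *Every $U=(U_n)\in X(W(A))$ defines a display $\mathcal D(E,U)$ over $R$. With*
$$b_n=U_n\,\sigma^n(\pi):T_{n+1}\dashrightarrow T_n,$$
*the following hold.*

(a) *Every display over $R$ is isomorphic to some $\mathcal D(E,U)$.*

(b) *The isomorphisms $\mathcal D(E',U')\to\mathcal D(E,U)$ are the images in $Y(W(R))$ of those $h=(h_n)\in Y(W(A))$ for which $h_0$ is filtered and*
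$$b_n\,h_{n+1}\,b_n'^{-1}\in K_n(p^n\mathfrak a)\,h_n\qquad\text{for all }n\ge0.\tag{5}$$

(c) *$\mathcal D(E,U)$ is adjoint nilpotent modulo $p$ if and only if there is $N\ge1$ with*
$$\psi(b_n)\,\psi(b_{n+1})\cdots\psi(b_{n+N-1})\equiv0\pmod p\qquad\text{for all }n\ge0.\tag{6}$$

*Proof.* The Greenberg transforms of our torsors are faithfully flat over $A$. So $L^+E$ is an $L^+P_\mu$-torsor, and $L^+T$ and $L^+T^\sharp$ are $L^+G$-torsors. Moreover $L^+$ commutes with $\underline{\operatorname{Isom}}$, as one sees on a trivializing cover.

Let $Q_E\subset L^+T$ be the preimage of $E$ under $w_0$. It is the $H$-torsor induced by $L^+E$. We have
$$Q_E\times^HL^+G=L^+T,\qquad Q_E\times^{H,\Phi}L^+G=L^+T^\sharp .$$
The second identification is induced by the map $L^+E\to L^+T^\sharp$, $e\mapsto[Fe,1]$. This map makes sense because $F\delta=\delta\sigma$, and it is $\Phi$-equivariant by (1). Thus the display structures on $(Q_E)_R$ are the elements of $X(W(R))$. We let $\mathcal D(E,U)$ be the one given by the image of $U$.

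(a) Let $Q$ be an $H$-torsor over $R$, and let $E$ be a lift of $Q\times^HP_\mu$ to $A$. By (W) it suffices to show that $Q\cong(Q_E)_R$.

Let $H_n\subset L_n^+G$ be the preimage of $P_\mu$. Let $Z_n$ be the $R$-scheme of isomorphisms between the $H_n$-torsors induced by $Q$ and $(Q_E)_R$. We need an $R$-point of $\varprojlim Z_n$, and $Z_1(R)\ne\emptyset$ by the choice of $E$.

In characteristic $p$, the ideal $\ker(W_{n+1}\to W_n)$ has square zero. So modulo $p$, the map $H_{n+1}\to H_n$ is surjective, and its kernel is the vector group $\mathfrak g$, on which $H$ acts linearly through $\operatorname{Ad}\circ w_n$. The fibre of $Z_{n+1}\to Z_n$ over an $R$-point is therefore a smooth affine $R$-scheme which modulo $p$ is a torsor under a vector bundle. It has a section over the affine scheme $\operatorname{Spec}R/pR$, and hence over $R$ by Hensel's lemma. This proves (a).

(b) By (W), the isomorphisms $(Q_{E'})_R\to(Q_E)_R$ are the images of the $h\in Y(W(A))$ with $h_0$ filtered. We must show that such an image respects the display structures exactly when (5) holds.

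Since $\sigma(\mathfrak a)\subset pA$, we may change $h_0$ modulo $\mathfrak a$ and keep the other $h_n$. This changes neither the image of $h$ nor condition (5). By Hensel's lemma we may thus assume that $h_0(E')=E$. Then $h$ is an isomorphism $Q_{E'}\to Q_E$ over $A$, and pushing out along $\Phi$ gives $h^\sharp\in\underline{\operatorname{Isom}}(T'^\sharp,T^\sharp)(W(A))$. Its ghost components are
$$h_n^\sharp=\sigma^n(\pi)\,h_{n+1}\,\sigma^n(\pi')^{-1},$$
because on a flat cover trivializing $L^+E$ and $L^+E'$ this is formula (1).

The image of $h$ is a morphism of displays if and only if $Uh^\sharp U'^{-1}$ and $h$ agree over $W(R)$. By (W), this is (5).

(c) Put $\psi_0=\psi(b_0)\bmod p$. Since $U_n\equiv\sigma^n(U_0)\bmod p$, the reduction of $\psi(b_n)$ is $\sigma^n(\psi_0)$. So (6) says that $\psi_0^{(N)}:=\psi_0\,\sigma(\psi_0)\cdots\sigma^{N-1}(\psi_0)$ vanishes.

The rings $A/pA$ and $R/pR$ have the same geometric points, and at each of them $\psi_0$ is the linearization of the operator (2). So (6) implies adjoint nilpotence.

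Conversely, adjoint nilpotence implies that $\psi_0^{(d)}$ vanishes at every point, for any $d>\operatorname{rk}\mathfrak g$. As a map of finite projective modules, $\psi_0^{(d)}$ is then given by finitely many nilpotent coefficients. Since $\sigma$ is the Frobenius on $A/pA$, we get $\sigma^s(\psi_0^{(d)})=0$ for some $s$. Hence $\psi_0^{(s+d)}=0$. ∎

### The functor

In these terms, base change along $A\to W(R)$ is the functor
$$\mathcal W(E,U)\mapsto\mathcal D(E,\delta U),\qquad g\mapsto\text{the image of }\delta g=(\sigma^ng)_n .\tag{7}$$
This is the functor of [BH], where $T^\sharp$ and $U$ appear as $\mathrm{mo}_\mu^\sigma(\hat Q)$ and $u$.

If $b=U\pi$ is the Frobenius of $\mathcal W(E,U)$, then $\mathcal D(E,\delta U)$ has $b_n=\sigma^n(b)$. So Lemma 3(b) shows that (7) takes morphisms to morphisms. Lemma 3(c) shows that a prewindow is a window if and only if its display is adjoint nilpotent modulo $p$.

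## 5. Nested cosets

We give the $A[1/p]$-points of affine $A$-schemes of finite type their $p$-adic topology. Composition, inversion and $\sigma$ are continuous for it.

Let $U\in X(W(A))$ satisfy (6). For a closed ideal $\mathfrak b\subset A$ put
$$B_n=b_0\cdots b_{n-1}:T_n\dashrightarrow T_0,\qquad D_n(\mathfrak b)=B_n\,K_n(p^n\mathfrak b)\,B_n^{-1},$$
with $B_0=1$. We will use $\mathfrak b=\mathfrak a$ and $\mathfrak b=A$.

**Lemma 4.** *The groups $D_n(\mathfrak b)$ are closed, and*
$$K_0(\mathfrak b)=D_0(\mathfrak b)\supset D_1(\mathfrak b)\supset\cdots,\qquad D_{rN+1}(\mathfrak b)\subset K_0(p^rA)\quad(r\ge0).$$
*Consequently, let $x_n:T''\dashrightarrow T_0$, for $n\ge n_0$, have a fixed source and satisfy $x_{n+1}\in D_n(\mathfrak b)x_n$. Then $(x_n)$ converges, and its limit is the unique point of $\bigcap_{n\ge n_0}D_n(\mathfrak b)x_n$.*

*Proof.* The ideal $p^n\mathfrak b$ is closed because $A$ is $p$-torsion-free. Hence $K_n(p^n\mathfrak b)$ and $D_n(\mathfrak b)$ are closed.

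On a suitable faithfully flat cover, any finite number of the $b_j$ take the form $U_jt_{j+1}$ with $U_j$ an integral point of $G$. So Lemma 1 applies to them. Part (b) gives
$$b_n\,K_{n+1}(p^{m+1}\mathfrak b)\,b_n^{-1}\subset K_n(p^m\mathfrak b)\qquad(m\ge0).$$
In particular the $D_n(\mathfrak b)$ decrease.

For $m\ge1$, conjugation by $b_n\cdots b_{n+N-1}$ thus maps $K_{n+N}(p^{m+N}A)$ into $K_n(p^mA)$. By Lemma 1(c), it acts on leading terms by the product (6), which is zero. So it maps $K_{n+N}(p^{m+N}A)$ into $K_n(p^{m+1}A)$.

Applying this to $r$ successive blocks, we see that conjugation by $b_1\cdots b_{rN}$ maps $K_{rN+1}(p^{rN+1}A)$ into $K_1(p^{r+1}A)$. Conjugation by $b_0$ maps the latter into $K_0(p^rA)$.

Finally, $x_m\in D_n(\mathfrak b)x_n$ for all $m\ge n$. So $x_nx_{n_0}^{-1}$ is a Cauchy sequence in the complete group $K_0(A)$. The limit of $(x_n)$ lies in each closed coset $D_n(\mathfrak b)x_n$. It is the only such point because $\bigcap_nD_n(\mathfrak b)=1$. ∎

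## 6. Proof of the theorem

### Full faithfulness

Let $\mathcal W(E,U)$ and $\mathcal W(E',U')$ be windows, with Frobenius maps $b$ and $b'$. For their displays we have $B_n=b\,\sigma(b)\cdots\sigma^{n-1}(b)$, and likewise for $B_n'$. Let $h=(h_n)$ represent an isomorphism $\mathcal D(E',\delta U')\to\mathcal D(E,\delta U)$, and put
$$x_n=B_n\,h_n\,B_n'^{-1}.$$

Every morphism of windows $g$ satisfies $g=B_n\,\sigma^n(g)\,B_n'^{-1}$ for all $n$. By (W), it therefore maps to the given isomorphism if and only if
$$g\in\bigcap_{n\ge0}D_n(\mathfrak a)\,x_n .$$
Condition (5) says precisely that $x_{n+1}\in D_n(\mathfrak a)x_n$. By Lemma 4, the intersection consists of the single point $g=\lim x_n$.

It remains to check that this point is a morphism of windows. It lies in $K_0(\mathfrak a)h_0$, so it is integral and filtered. Since $\sigma(h_n)\equiv h_{n+1}\bmod p^{n+1}$, we have
$$b\,\sigma(x_n)\,b'^{-1}=B_{n+1}\,\sigma(h_n)\,B_{n+1}'^{-1}\in D_{n+1}(A)\,x_{n+1}.$$
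In the limit, $b\,\sigma(g)\,b'^{-1}=g$.

### Essential surjectivity

By Lemma 3, we may start from a display $\mathcal D(E,U)$ satisfying (6). For $n\ge1$ put
$$x_n=B_n\,\sigma(B_{n-1})^{-1}:T_1\dashrightarrow T_0 .$$
Since $b_n\sigma(b_{n-1})^{-1}=U_n\sigma(U_{n-1})^{-1}$ lies in $K_n(p^nA)$, we have
$$x_{n+1}x_n^{-1}=B_n\,b_n\sigma(b_{n-1})^{-1}\,B_n^{-1}\in D_n(A).$$
By Lemma 4, the limit $b=\lim x_n$ exists and lies in every $D_n(A)x_n$. In other words,
$$k_n:=B_n^{-1}\,b\,\sigma(B_{n-1})\in K_n(p^nA)\qquad(n\ge1).$$
Also $b\in D_1(A)\,b_0\subset K_0(A)\,U_0\pi$. So $b=U^*\pi$ for some $U^*\in X(A)$, and $b$ is the Frobenius of the prewindow $\mathcal W(E,U^*)$.

Now put
$$h_n=B_n^{-1}\,b\,\sigma(b)\cdots\sigma^{n-1}(b).$$
Directly from the definitions,
$$h_0=1,\qquad h_n=k_n\,\sigma(h_{n-1}),\qquad b_n\,h_{n+1}\,\sigma^n(b)^{-1}=h_n .$$
The first two identities show that the $h_n$ are integral and that $h_n\equiv\sigma(h_{n-1})\bmod p^n$. By (W) they form a point $h\in Y(W(A))$, where $E'=E$. The third identity gives (5). So $h$ defines an isomorphism
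$$\mathcal D(E,\delta U^*)\xrightarrow{\ \sim\ }\mathcal D(E,U).$$
The left side is therefore adjoint nilpotent modulo $p$, so $\mathcal W(E,U^*)$ is a window. Its display is isomorphic to the given one. ∎

**Remark.** The construction is effective. By Lemma 4 we have $b\in K_0(p^rA)\,x_{rN+1}$. So $U^*$ modulo $p^r$ is given by a finite product involving only the ghost components $U_0,\dots,U_{rN}$.
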